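\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypA}{Hypothesis A}
\newtheorem*{hypR}{Hypothesis R}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[Bi-Lipschitz rigidity in $n$ variables]{Bi-Lipschitz rigidity of complex
quasihomogeneous function-germs in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the (right) bi-Lipschitz and analytic classifications of complex
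quasihomogeneous isolated singularities in $n$ variables. We prove that the
weights are bi-Lipschitz invariants and that, when they are pairwise distinct,
the two classifications coincide. Both results extend to the principal parts of
semi-quasihomogeneous germs. For arbitrary non-homogeneous weights and large
divisible degree, the bi-Lipschitz type of a general polynomial determines its
analytic type up to finitely many possibilities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bi-Lipschitz change of coordinates can destroy analytic moduli. The
cross-ratio separates the analytic types in Whitney's family
\begin{equation}\label{eq:whitney}
h_\lambda(x,y)=xy(y-x)(y-\lambda x),\qquad \lambda\neq0,1,
\end{equation}
but this family is bi-Lipschitz trivial, as is every family of homogeneous
isolated singularities of fixed degree (\cite{K}, \cite{FR}). Henry and
Parusi\'nski \cite{HP1} discovered that some moduli do survive, and their
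example is quasihomogeneous. This raised the problem of \emph{rigidity}: when
does the bi-Lipschitz type of a quasihomogeneous function-germ determine its
analytic type? In two variables, after results on families by Fernandes and Ruas
\cite{FR2} and by C\^amara and Ruas \cite{CR}, the answer was given by C\^amara
and Fernandes \cite{CF}: it does whenever the germ is not homogeneous.

Much less is known in more variables. The refinements of the Henry--Parusi\'nski
invariant in \cite{PT,MPT} concern plane germs. The Lipschitz simple germs are
classified in \cite{NRT}. The rigidity statements known to us are about families
trivialized by a Lipschitz vector field, and they require a polar curve to be
reduced (see \cite{OR}, which builds on \cite{FR2}). There is also a preliminary
difficulty, namely to show that equivalent germs have the same weights. In two
and three variables this follows from topology (\cite{YS}, \cite{Sae}); see also
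\cite{KP} for real plane germs and \cite{BFN1} for the inner metric of surfaces.
In high dimension, according to \cite{O}, topological equivalence does not even
preserve the multiplicity. The smallest weight is a bi-Lipschitz invariant in
every dimension, by the formula for the \L ojasiewicz exponent in
\cite{KOP,Bz}.

To state our results we fix some terminology. A \emph{system of weights} is a
vector $w\in\mathbb{Q}^n$ with $0<w_1\le\dots\le w_n\le\frac12$. For $t>0$ put
$\delta_t(x)=(t^{w_1}x_1,\dots,t^{w_n}x_n)$. A rational function $H$ has
\emph{weighted degree} $d$ if $H\circ\delta_t=t^dH$. In this paper a
\emph{quasihomogeneous polynomial} with weights $w$ is a polynomial $F$ of
weighted degree $1$ \emph{with an isolated critical point at $0\in\C^n$}. By
Saito \cite{Sai}, the bound $w_n\le\frac12$ is no restriction up to analytic
equivalence. An analytic germ $f$ is \emph{semi-quasihomogeneous} with
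\emph{principal part} $F$ if all monomials of $f-F$ have weighted degree $>1$.
Two germs $f,g$ are \emph{bi-Lipschitz} (resp.\ \emph{analytically})
\emph{equivalent} if $f=g\circ\Phi$ for a bi-Lipschitz (resp.\ bi-analytic)
homeomorphism germ $\Phi$ of $(\C^n,0)$. No further regularity is required of a
bi-Lipschitz $\Phi$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ and $G$ be quasihomogeneous polynomials in $n$ complex variables.
Suppose that the weights of $F$ smaller than $\frac12$ are pairwise distinct.
Then $F$ and $G$ are bi-Lipschitz equivalent at $0\in\C^n$ if and only if they
are analytically equivalent.
\end{theorem}

One repeated weight is enough to make the conclusion fail, as the family
$h_\lambda(x_1,x_2)+\sum_{i\ge3}x_i^{d_i}$ shows. For $n\ge3$ the conclusion also
fails for non-isolated singularities (Remark \ref{rem:nonisolated}), which are
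allowed in \cite{CF} for $n=2$. Nothing is assumed about the weights of $G$,
thanks to the next result, which has no restriction on the weights.

\begin{theorem}\label{thm:weights}
Bi-Lipschitz equivalent semi-quasihomogeneous germs in $n$ complex variables
have the same weights.
\end{theorem}

When weights are repeated we do not obtain a complete classification. We prove
rigidity under an explicit rank condition (Theorem \ref{thm:main2}), and we show
that, for general polynomials of large degree, moduli are lost only in the
homogeneous case.

\begin{theorem}\label{thm:generic}
Let $p_1\le\dots\le p_n$ be positive integers, not all equal, with greatest
common divisor $1$. Let $d$ be a sufficiently large multiple of $p_1\cdots p_n$,
and let $F$ be a general quasihomogeneous polynomial with weights
$(p_1/d,\dots,p_n/d)$. Then the quasihomogeneous polynomials bi-Lipschitz
equivalent to $F$ form finitely many analytic classes. They form a single class
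if $p_{n-1}<p_n$.
\end{theorem}

From \cite{CF} we take the use of height functions, of a weighted blow-up
(modelled there on \cite{S}), and of Liouville's theorem. From \cite{HP1,HP2} we
take the comparison of gradients along polar varieties. Two new difficulties
appear when $n\ge3$. First, the rescaled homeomorphisms are not equicontinuous
or bounded a priori. We control them over a Zariski open set, by proving that
generic height functions have proper gradient (Sections \ref{sec:height} and
\ref{sec:blowup}). Second, their limit is only a birational map (Section
\ref{sec:limit}). We show that its poles are severely restricted (Section
\ref{sec:poles}) and that the remaining ones can be removed by reflections
(Section \ref{sec:rigid}).

\section{Quasihomogeneous polynomials and their height functions}
\label{sec:height}

Let $f$ be semi-quasihomogeneous with weights $w$ and principal part $F$. By
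finite determinacy, $f$ is analytically equivalent to a Taylor polynomial with
the same principal part. So we always assume that $f$ is a polynomial.

\smallskip\noindent\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$ for a
constant $C$, and $A\approx B$ if $A\lesssim B\lesssim A$. The words
\emph{generic} and \emph{general} refer to a dense Zariski open set. The
Euclidean norm is $|x|$, and $\|x\|=\max_i|x_i|^{1/w_i}$, so that
$\|\delta_tx\|=t\|x\|$. We put $\pi_k(x)=(x_1,\dots,x_k)$ and
$\nabla_k=(\partial_{k+1},\dots,\partial_n)$, and we say that $x$ lies
\emph{over} $\pi_k(x)$.

Set $w_0=0$ and $w_{n+1}=\frac12$. An integer $k\in[0,n]$ is a \emph{level} if
$w_k<w_{k+1}$; in that case $w_k<\frac12$. If $k<l$ are consecutive levels, we
write $x_B=(x_{k+1},\dots,x_l)$ for the block of variables of weight $w_l$.

\smallskip
Let $N$ be a common denominator of the weights. Then
\[
f^\tau(x)=\tau^{-N}f(\tau^{Nw_1}x_1,\dots,\tau^{Nw_n}x_n)
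\]
is a polynomial in $(x,\tau)$, and $f^0=F$. For $\tau>0$ and $t=\tau^N$ it equals
$f_t:=t^{-1}f\circ\delta_t$. On the compact set $\{\|x\|=1\}$ we have
$|\nabla f^\tau|\approx1$ for small $\tau\in\C$. Since
$f^\tau\circ\delta_R=R\,f^{\tau R^{1/N}}$, it follows that
\begin{equation}\label{eq:grad}
\max_i\frac{|\partial_if^\tau(x)|}{\|x\|^{1-w_i}}\approx1
\qquad\text{for $x\ne0$ and $|\tau|^N\|x\|$ small.}
\end{equation}
In particular, for $F$ this estimate holds on all of $\C^n\setminus\{0\}$.

\smallskip\noindent\textbf{Height functions.} For a level $k$ and $a\in\C^k$, we
call the polynomial $F_a=F(a,\cdot)$ on $\C^{n-k}$ a \emph{height function} of
$F$. Its critical points are the points over $a$ of the polar variety
\[
P_k=P_k(F)=\{x\in\C^n:\nabla_kF(x)=0\}.
\]
We denote by $C_F(a)=F(P_k\cap\pi_k^{-1}(a))$ its set of critical values. For
$k=n$ this means $P_n=\C^n$ and $C_F(a)=\{F(a)\}$. Each component of $P_k$ is
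$\delta_t$-invariant, and $k$ further equations cut it down to the origin. Hence
$P_k$ has pure dimension $k$.

The polynomial $F(0,\cdot)$ may have non-isolated singularities, or vanish
identically. So it is not obvious that $F_a$ has critical points, nor that it is
well behaved at infinity. The next result gives both facts.

\begin{proposition}\label{prop:tame}
For each level $k$ there is a dense Zariski open set $\Omega_k\subset\C^k$ with
the following property. A sequence $x_\nu\in\C^n$ such that $\pi_k(x_\nu)$
converges to a point of $\Omega_k$ is bounded in each of these cases:
\begin{enumerate}
\item[(i)] $\nabla_kF(x_\nu)$ is bounded;
\item[(ii)] $f_{t_\nu}(x_\nu)$ and $\nabla_kf_{t_\nu}(x_\nu)$ are bounded, for
some $t_\nu\to0^+$ with $t_\nu\|x_\nu\|\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (ii), consider the polynomial map
\[
\Theta(x,\tau)=\big(\pi_kx,\ f^\tau(x),\ \nabla_kf^\tau(x),\ \tau,\
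\tau^{Nw_1}x_1,\dots,\tau^{Nw_n}x_n\big)\in\C^M.
\]
Let $\Gamma$ be the closure of $\{(x,\Theta(x,\tau))\}$ in
$\mathbb{P}^n\times\C^M$. Let $Z\subset\Gamma$ be the algebraic subset where $x$
is at infinity and the last $n+1$ coordinates vanish. For (i), take instead
$\tau=0$ and $\Theta(x)=(\pi_kx,\nabla_kF(x))$, and let $Z$ be the whole part of
$\Gamma$ at infinity. An unbounded sequence as in the statement produces a point
of $Z$ over $\lim\pi_k(x_\nu)$. So it suffices to show that no component of $Z$
dominates $\C^k$.

Suppose that $Z_0$ does. The normalized blow-up of $\Gamma$ along $Z_0$ contains
a prime divisor $E$ mapping onto $Z_0$. Near a general point of $E$, the
functions $x_1,\dots,x_k$ and a local equation $s$ of $E$ are part of a
coordinate system. In case (ii) we choose $s$ so that $\tau$ is a power of $s$.
Fixing the other coordinates, we get a holomorphic family of points $x(a,s)$
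over $a$, with $a$ in a ball of $\C^k$ and $s$ in a punctured disc. It has these
properties:
\begin{itemize}
\item each $x_j$ with $j>k$ is an integer power of $s$ times a unit, and
$R:=\|x\|\approx|s|^{-\rho}$ with $\rho>0$;
\item $\tau$ does not depend on $a$, $|\tau|^NR\to0$ as $s\to0$, and $\Theta$ is
bounded.
\end{itemize}
Since $w_j\le\frac12$, we have $x_j=O(R^{1/2})$. We claim that also
$u:=f^\tau(x)=O(R^{1/2})$. In case (ii), $u$ is bounded. In case (i), $u$ is
meromorphic in $s$ and
$s\,\partial_su=\sum_{j>k}\partial_jF(x)\,s\,\partial_sx_j=O(R^{1/2})$, which
gives the claim. By Cauchy's estimates in $a$, for $i\le k$ we obtain
\[
\partial_if^\tau(x)=\frac{\partial u}{\partial a_i}
-\sum_{j>k}\partial_jf^\tau(x)\frac{\partial x_j}{\partial a_i}
=O(R^{1/2})=o(R^{1-w_i}),
\]
because $w_i<\frac12$. For $i>k$ the derivative $\partial_if^\tau(x)$ is bounded.
This contradicts \eqref{eq:grad}.
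\end{proof}

\begin{corollary}\label{cor:tame}
For $a\in\Omega_k$ the map $\nabla F_a\colon\C^{n-k}\to\C^{n-k}$ is proper, hence
finite, open and surjective. The projection $P_k\to\C^k$ is finite and
surjective over $\Omega_k$.
\end{corollary}

In particular, generic height functions are tame in the sense of Broughton
\cite{Br}. For $k=1$, the existence of their critical points goes back to
\cite{KOP,Bz}.

The following condition concerns a level $l>0$; we denote by $k$ the preceding
level.

\begin{hypR}
For generic $a\in\C^l$, the vectors
$(\partial_{k+1}F(x),\dots,\partial_lF(x))$, where $x\in P_l$ lies over $a$,
span $\C^{l-k}$.
\end{hypR}

\begin{lemma}\label{lem:simple}
Hypothesis R holds at the level $l$ if $l=k+1$.
\end{lemma}

\begin{proof}
A generic fibre of $\pi_l$ meets $P_l$, by Corollary \ref{cor:tame}. It does not
meet $P_l\cap\{\partial_lF=0\}=P_{l-1}$, which has dimension $l-1$.
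\end{proof}

We now shrink the sets $\Omega_l$, from the top level downwards, so that:
\begin{itemize}
\item $P_l$ is an unramified covering over $\Omega_l$, and $\#C_F$ is constant
on $\Omega_l$;
\item if Hypothesis R holds at the level $l$, then the spanning condition holds
at every $a\in\Omega_l$;
\item $\Omega_k\subset\pi_k(\Omega_l)$ for all levels $k<l$.
\end{itemize}
Locally on $\Omega_l$ we then have $C_F=\{c_1,\dots,c_r\}$, where the $c_\alpha$
are holomorphic functions with pairwise distinct values. If $x(a)$ is a sheet of
$P_l$, then $\partial_i[F(x(a))]=\partial_iF(x(a))$ for $i\le l$. So Hypothesis R
says that $(c_1,\dots,c_r)$ is an immersion with respect to the variables $x_B$.

\section{Weighted blow-up of a bi-Lipschitz homeomorphism}\label{sec:blowup}

Let $f=g\circ\Phi$, where $\Phi$ is $L$-bi-Lipschitz and $g$ is
semi-quasihomogeneous with weights $\tw$ and principal part $G$. Objects
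attached to $g$ carry a tilde. Since
$|\nabla f(p)|=\limsup_{z\to p}|f(z)-f(p)|/|z-p|$, we have
\begin{equation}\label{eq:compare}
|\nabla g(\Phi(p))|\approx|\nabla f(p)|.
\end{equation}
Given a sequence $t_\nu\to0^+$, put $f_\nu=f_{t_\nu}$, $g_\nu=g_{t_\nu}$ and
\[
\Phi_\nu=\widetilde\delta_{t_\nu}^{-1}\circ\Phi\circ\delta_{t_\nu}.
\]
On each compact set, $\Phi_\nu$ is defined for large $\nu$ and
$f_\nu=g_\nu\circ\Phi_\nu$. Moreover $f_\nu\to F$ and $g_\nu\to G$ locally
uniformly. Isolated zeros of equidimensional holomorphic maps persist under
perturbation. Hence:
\begin{equation}\label{eq:persist}
\parbox{0.85\textwidth}{if $a_\nu\to a\in\Omega_k$ and $x\in P_k(F)$ lies over
$a$, then for large $\nu$ there are points $x_\nu\to x$ over $a_\nu$ with
$\nabla_kf_\nu(x_\nu)=0$.}
\end{equation}

\begin{lemma}\label{lem:bounded}
Let $k$ be a level of $\tw$ and let $0\le\omega\le\tw_{k+1}$. Let $x_\nu$ be a
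bounded sequence with $\partial_if_\nu(x_\nu)=0$ whenever $w_i>\omega$, and put
$y_\nu=\Phi_\nu(x_\nu)$. If $\pi_k(y_\nu)$ converges to a point of $\tOm_k$,
then $y_\nu$ is bounded, and its limit points satisfy $\partial_iG=0$ whenever
$\tw_i>\omega$.
\end{lemma}

\begin{proof}
From $\partial_if(\delta_tx)=t^{1-w_i}\partial_if_t(x)$ we get
$|\nabla f(\delta_{t_\nu}x_\nu)|\lesssim t_\nu^{1-\omega}$. By
\eqref{eq:compare},
\[
|\partial_ig_\nu(y_\nu)|\lesssim t_\nu^{\tw_i-\omega}\qquad(1\le i\le n).
\]
Thus $\nabla_kg_\nu(y_\nu)$ is bounded. So is $g_\nu(y_\nu)=f_\nu(x_\nu)$, and
$\widetilde\delta_{t_\nu}y_\nu=\Phi(\delta_{t_\nu}x_\nu)\to0$. By Proposition
\ref{prop:tame}(ii), $y_\nu$ is bounded. The last assertion follows from the
displayed inequality.
\end{proof}

We construct the blow-up one level at a time, under the following assumption on
an integer $k$. It holds trivially for $k=0$.

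\begin{hypA}
The integer $k$ is a level of both $w$ and $\tw$, and $w_i=\tw_i$ for $i\le k$.
There is a bounded sequence $x_\nu$ such that
$a_\nu:=\pi_k(x_\nu)\to a\in\Omega_k$ and
$\pi_k\Phi_\nu(x_\nu)\to b\in\tOm_k$.
\end{hypA}

Assume Hypothesis A. Put $\omega=\min(w_{k+1},\tw_{k+1})>w_k$, and suppose that
$\omega<\frac12$. Replacing $x_\nu$ by another bounded sequence over $a_\nu$
moves $\Phi(\delta_{t_\nu}x_\nu)$ by $O(t_\nu^\omega)$, so it does not change
$b$. By \eqref{eq:persist} we may therefore assume that
$\nabla_kf_\nu(x_\nu)=0$. Then $y_\nu=\Phi_\nu(x_\nu)$ is bounded, by Lemma
\ref{lem:bounded}. Put $b_\nu=\pi_k(y_\nu)$ and
\[
\Psi_\nu(u)=t_\nu^{-\omega}\Big(\Phi\big(\delta_{t_\nu}(a_\nu,0)+t_\nu^\omega u\big)
-\widetilde\delta_{t_\nu}(b_\nu,0)\Big).
\]
These maps are $L$-bi-Lipschitz on balls exhausting $\C^n$. The sequence
$\Psi_\nu(0)$ is bounded, because $x_\nu$ and $y_\nu$ are. By the
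Arzel\`a--Ascoli theorem we can pass to a subsequence along which $\Psi_\nu$ and
$\Psi_\nu^{-1}$ converge locally uniformly to an $L$-bi-Lipschitz homeomorphism
$\Psi$ of $\C^n$ and to its inverse. We call $\Psi$ a \emph{weighted blow-up of
$\Phi$ at the level $k$}. By construction,
\begin{equation}\label{eq:charts}
\Phi_\nu\Big((a_\nu,0)+\big(t_\nu^{\omega-w_i}u_i\big)_i\Big)
=(b_\nu,0)+\big(t_\nu^{\omega-\tw_i}\Psi_{\nu,i}(u)\big)_i .
\end{equation}

Let $l$ and $\tilde l$ be the numbers of weights $\le\omega$ in $w$ and in
$\tw$. They are levels of $w$ and $\tw$, respectively. We identify $\C^l$ with
$\C^l\times\{0\}\subset\C^n$ and write its points as
$u=(u',v)\in\C^k\times\C^{l-k}$.

\begin{proposition}\label{prop:step}
We have $l=\tilde l>k$ and $\Psi(\C^l)=\C^l$. Put
$\psi=(\Psi_{k+1},\dots,\Psi_l)|_{\C^l}$. The set
\[
W=\{u\in\C^l:(a,v)\in\Omega_l,\ (b,\psi(u))\in\tOm_l\}
\]
is open and of full measure. For $u\in W$ we have
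\begin{equation}\label{eq:values}
C_F(a,v)=C_G(b,\psi(u)),
\end{equation}
and Hypothesis A holds at the level $l$ with limits $(a,v)$ and $(b,\psi(u))$.
\end{proposition}

\begin{proof}
The points $u\in\C^l$ with $(a,v)\in\Omega_l$ are dense, since
$a\in\pi_k(\Omega_l)$. Take one, and let $z\in P_l(F)$ be any point over
$(a,v)$. By \eqref{eq:persist} there are $z_\nu\to z$ with
$\nabla_lf_\nu(z_\nu)=0$ and
\[
\pi_l(z_\nu)=\big(a_\nu+(t_\nu^{\omega-w_i}u_i)_{i\le k},\ v\big).
\]
As $w_i>\omega$ for $i>l$, we can write
$z_\nu=(a_\nu,0)+(t_\nu^{\omega-w_i}u_{\nu,i})_i$ with $u_\nu\to u$. By
\eqref{eq:charts},
\[
\pi_{\tilde l}\,\Phi_\nu(z_\nu)\longrightarrow
b^*:=\big(b,\Psi_{k+1}(u),\dots,\Psi_{\tilde l}(u)\big).
\]
Since $b\in\tOm_k$, Lemma \ref{lem:bounded} applies at the level $k$. It shows
that $\Phi_\nu(z_\nu)$ is bounded, with a limit point $y\in P_{\tilde l}(G)$
over $b^*$. Clearly $G(y)=F(z)$, and so $C_F(a,v)\subset C_G(b^*)$. For
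$i>\tilde l$, boundedness and \eqref{eq:charts} give
\[
\Psi_i(u)=\lim_\nu t_\nu^{\tw_i-\omega}\,\Phi_{\nu,i}(z_\nu)=0 .
\]
By density, $\Psi(\C^l)\subset\C^{\tilde l}$.

The same argument applies to $\Phi^{-1}$ and $\Psi^{-1}$. So $\Psi$ maps $\C^l$
homeomorphically onto $\C^{\tilde l}$. Hence $l=\tilde l$, and $l>k$ by the
choice of $\omega$. Bi-Lipschitz maps of $\C^l$ preserve null sets, so $W$ has
full measure. For $u\in W$ both inclusions in \eqref{eq:values} have been
proved, and the sequence $z_\nu$ verifies Hypothesis A at the level $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Start from $k=0$ and apply Proposition \ref{prop:step} repeatedly. We reach a
level $k$ with $w_i=\tw_i$ for $i\le k$ and $\min(w_{k+1},\tw_{k+1})=\frac12$.
All remaining weights of both germs are then equal to $\frac12$.
\end{proof}

\begin{remark}
Apart from \eqref{eq:values}, this section uses only \eqref{eq:compare} and
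$|g\circ\Phi|\approx|f|$. So Theorem \ref{thm:weights} also holds for
bi-Lipschitz right-left equivalence.
\end{remark}

\section{Height functions and bi-Lipschitz equivalence}\label{sec:limit}

We keep the setting of Section \ref{sec:blowup}, now knowing that $\tw=w$.

\begin{lemma}\label{lem:affine}
In Proposition \ref{prop:step}, suppose that $F$ satisfies Hypothesis R at the
level $l$. Then $\psi(u',v)=Av+\beta$, where $A\in\mathrm{GL}(l-k,\C)$ has norm
at most $L$ and $\beta\in\C^{l-k}$.
\end{lemma}

\begin{proof}
By \eqref{eq:values} and continuity, locally on $W$ we can number the critical
values so that $\tilde c_\alpha(b,\psi(u))=c_\alpha(a,v)$ for all $\alpha$. By
Rademacher's theorem $\psi$ is differentiable at almost every point. At such a
point
\[
\widetilde J\circ d\psi=(0,J),
\]
where $J$ and $\widetilde J$ are the complex Jacobian matrices of $(c_\alpha)$
and $(\tilde c_\alpha)$ with respect to $x_B$. By hypothesis $J$ is injective.
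So the real derivative of $\psi$ in $v$ is bijective, and $\widetilde J$ is
injective too. It follows that $d\psi$ is complex linear and vanishes on
$\C^k\times\{0\}$. Thus the Lipschitz map $\psi$ satisfies $\bar\partial\psi=0$
in the sense of distributions, and it is holomorphic. Its derivative is bounded,
hence constant by Liouville's theorem.
\end{proof}

A priori this affine map depends on the sequence $a_\nu$ and on the subsequence
chosen. The main result of this section shows that it can be made a rational
function of $a$.

\begin{proposition}\label{prop:birational}
Suppose that $F$ satisfies Hypothesis R at all positive levels up to $l_0$. Then
for each level $l\le l_0$ there is a birational map $\phi^l$ of $\C^l$ with
$C_F=C_G\circ\phi^l$ generically. For consecutive levels $k<l\le l_0$:
\begin{enumerate}
\item[(a)] $\phi^l(a,v)=(\phi^k(a),Av+\beta(a))$, where $A$ is a constant
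invertible matrix and $\beta$ is a rational map;
\item[(b)] for generic $a\in\C^k$ and each $x\in P_k(F)$ over $a$, there is
$y\in P_k(G)$ with $G(y)=F(x)$ and $\pi_l(y)=\phi^l(\pi_lx)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on the level, starting from the trivial level $0$. We add
to the statement that, for a suitable sequence $t_\nu$ and a dense Zariski open
set $U\subset\C^k$,
\[
\pi_k\circ\Phi_\nu\to\phi^k\circ\pi_k\quad\text{locally uniformly on }
U\times\C^{n-k}.
\]
Assume this for $k$, and let $l\le l_0$ be the next level. We may suppose that
$U\subset\Omega_k$, that $\phi^k$ is regular on $U$, and that
$\phi^k(U)\subset\tOm_k$. For $a\in U$, let $S_a$ be the set of affine
automorphisms $\chi$ of $\C^{l-k}$ such that
\[
C_F(a,v)=C_G(\phi^k(a),\chi(v))\quad\text{for generic }v.
\]

\noindent\textbf{Claim 1.} Let $a_\nu\to a\in U$. Every subsequence has a further
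subsequence along which $\Phi_{\nu,B}(a_\nu,\cdot)$ converges, locally uniformly
on $\C^{n-k}$, to $\chi(x_B)$ for some $\chi\in S_a$. The linear part of $\chi$
has norm at most $L$.

Indeed, Hypothesis A holds with $x_\nu=(a_\nu,0)$. Form a weighted blow-up, and
apply \eqref{eq:charts} to $u=(0,x_B,(t_\nu^{w_i-\omega}x_i)_{i>l})$. The limit
is $\psi(0,x_B)$. Now use Lemma \ref{lem:affine} and \eqref{eq:values}.

\smallskip\noindent\textbf{Claim 2.} After shrinking $U$, the set
$S=\{(a,\chi):\chi\in S_a\}$ is a finite unramified algebraic covering of $U$.

By Chevalley's theorem $S$ is constructible, and its fibres are non-empty by
Claim 1. So it suffices to show that they are discrete. Let $\chi\in S_a$ be
close to $\chi_0\in S_a$, and fix $v_0$ with $(a,v_0)\in\Omega_l$. The map
$\chi_0^{-1}\chi$ is close to the identity and preserves $C_F(a,\cdot)$. Hence it
preserves each $c_\alpha(a,\cdot)$ near $v_0$. These functions define an
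immersion, so $\chi=\chi_0$.

\smallskip\noindent\textbf{Claim 3.} After passing to a subsequence of $t_\nu$,
the map $\chi$ of Claim 1 depends only on $a$, and is a regular function of
$a\in U$.

Let $\chi_\nu(a)$ be the affine map that agrees with
$v\mapsto\Phi_{\nu,B}(a,v,0)$ at $0$ and at the standard basis vectors. Let
$K\subset U$ be a closed ball. For large $\nu$ the map $\chi_\nu$ is continuous
on $K$, because $\Phi_\nu$ is. By Claim 1, the distance from $\chi_\nu(a)$ to
$S_a$ tends to $0$ uniformly on $K$. The sheets of $S$ over $K$ are a positive
distance apart and $K$ is connected. So, for each large $\nu$, the map
$\chi_\nu$ is close to a single sheet on the whole of $K$. Consequently, if
$\chi_\nu$ converges at one point of $K$, it converges uniformly on $K$ to a
sheet.

Pass to a subsequence converging at one point of $U$. Since $U$ is connected,
$\chi_\nu$ converges locally uniformly on $U$ to a continuous section $\chi$ of
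$S$. The image of $\chi$ is a connected component of $S$, so it is an algebraic
covering of degree one. This proves Claim 3.

\smallskip
Write $\chi(a)(v)=A(a)v+\beta(a)$. The rational map $A$ is bounded on $U$, hence
constant. Define $\phi^l$ by (a). Then $C_F=C_G\circ\phi^l$ generically, and
$\pi_l\circ\Phi_\nu\to\phi^l\circ\pi_l$ locally uniformly on $U\times\C^{n-k}$
by Claims 1 and 3. For (b), use \eqref{eq:persist} to choose $x_\nu\to x$ over
$a\in U$ with $\nabla_kf_\nu(x_\nu)=0$. By Lemma \ref{lem:bounded} with
$\omega=w_k$, the sequence $\Phi_\nu(x_\nu)$ has a limit point $y\in P_k(G)$.
This point has the required properties.
\end{proof}

\section{Critical points over a hypersurface}\label{sec:poles}

We turn to the poles of $\beta$. When $a$ approaches a hypersurface of $\C^k$,
all the critical points of $F_a$ may escape to infinity. We show that at least
one of them does so slowly.

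We use semialgebraic selection (see \cite{BCR}) and Puiseux's theorem with
parameters \cite{Pa}, in the following form. Let $u(\sigma,s)$ be a
complex-valued semialgebraic function on $V\times(0,\varepsilon)$, where $V$ is a
Nash manifold. After shrinking $\varepsilon$ and replacing $V$ by a non-empty
open subset, either $u=0$ or $u=s^{\rho}U(\sigma,s^{1/q})$, with $U$ real
analytic and non-zero near $V\times\{0\}$. Shrinking once more, we get
\begin{equation}\label{eq:puiseux}
|d_\sigma u|+s|\partial_su|\lesssim|u|\lesssim1+s|\partial_su|.
\end{equation}
We make such restrictions without further mention. The standard basis vectors
are denoted by $e_i$.

\begin{lemma}\label{lem:slow}
Let $k>0$ be a level and $D\subset\C^k$ an irreducible hypersurface. Let $h$ be
the largest index of a variable occurring in the equation of $D$, and put
$\theta=(1-w_h)/2$. Suppose that $w_{k+1}\le\theta$. Then, for $\sigma$ in a
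non-empty open subset of $D$ and all small $s>0$, there is $x\in P_k(F)$ over
$\sigma+se_h$ with $\|x\|^\theta\lesssim1/s$.
\end{lemma}

\begin{proof}
We work near a general point of $D$. There $D$ is smooth, $e_h$ is transversal to
$D$, the vectors $e_{h+1},\dots,e_k$ are tangent to $D$, and
$\sigma+se_h\in\Omega_k$ for small $s>0$. Let $l$ be the number of weights
$\le\theta$. Since $\theta<\frac12$, it is a level, and $l>k$.

\smallskip\noindent\textbf{Claim 1.} There is a bounded family of points
$z^0(\sigma,s)\in P_l$ over $\sigma+se_h$.

Put $D'=D\times\C^{l-k}$. For $\sigma'$ near a general point of $D'$ and small
$s>0$ we have $\sigma'+se_h\in\Omega_l$. So we can select
$z(\sigma',s)\in P_l$ over $\sigma'+se_h$ semialgebraically. It suffices to show
that $z$ is bounded, and then to fix the last $l-k$ coordinates of $\sigma'$.

Suppose that $R=\|z\|\to\infty$ as $s\to0$. Put $u=F\circ z$. Since $z\in P_l$,
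we have $\partial_su=\partial_hF(z)$, and $d_{\sigma'}u$ is the restriction of
$dF_z$ to the tangent space of $D'$. By \eqref{eq:puiseux} and \eqref{eq:grad},
\begin{equation}\label{eq:upper}
|\nabla F(z)|\lesssim1+|\partial_hF(z)|\lesssim R^{2\theta}.
\end{equation}
Let $p$ be a limit point of $\delta_{1/R}(z)$ as $s\to0$. Then $p\ne0$,
$p\in P_l$ and $\pi_l(p)=0$. So $\partial_iF(p)\ne0$ for some $i\le l$, and
$\partial_iF$ contains a monomial in $x_{l+1},\dots,x_n$ alone. This monomial
has weighted degree $1-w_i>\frac12$, so it has at least two factors. Each factor
has weight $>\theta$, whence $1-w_i>2\theta$. But
$|\partial_iF(z)|\approx R^{1-w_i}$ along the sequence defining $p$. This
contradicts \eqref{eq:upper}.

\smallskip\noindent\textbf{Claim 2.} There is a constant $C$ such that over each
$a=\sigma+se_h$ there are points $z\in P_l$ and $x\in P_k$ with
\begin{equation}\label{eq:select}
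\|x\|\le\|z\|,\qquad|\nabla_kF(z)|\le C,\qquad|F(z)|\le C(1+\|z\|^\theta).
\end{equation}

Put $\zeta=(\zeta_{k+1},\dots,\zeta_n)=\nabla_kF(z^0)$. This vector is bounded,
and $\zeta_i=0$ for $i>l$. If $\zeta=0$, take $z=x=z^0$. Otherwise let $K$ be the
connected component of $z^0$ in
\[
\{y\in\pi_k^{-1}(a):\nabla_kF(y)=\lambda\zeta\text{ for some }\lambda\in[0,1]\}
\subset P_l .
\]
By Corollary \ref{cor:tame}, $K$ is a compact semialgebraic curve, and the
function $\lambda\colon K\to[0,1]$ is open, hence onto. So $K$ contains a point
$x\in P_k$. Let $z\in K$ be a point where $\|\cdot\|$ is maximal. The linear form
$\ell(y)=\sum_{k<i\le l}\zeta_iy_i$ satisfies $|\ell|\lesssim1+\|z\|^\theta$ on
$K$. Along $K$ we have $dF=\lambda\,d\ell$, that is,
\[
d(F-\lambda\ell)=-\ell\,d\lambda .
\]
Integrate this along a simple semialgebraic arc in $K$ from $z^0$ to $z$. By
B\'ezout's theorem the fibres of $\lambda$ have at most $(\deg F)^n$ points, so
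the total variation of $\lambda$ on the arc is at most $(\deg F)^n$. This gives
the bound on $F(z)$ and proves Claim 2.

\smallskip
Select $z(\sigma,s)$ as in \eqref{eq:select} semialgebraically, and put
$R=\|z\|$. If $R$ is bounded we are done, so let $R\to\infty$. Both
$u=F\circ z$ and $\sum_{i>k}|\partial_iF(z)||z_i|$ are $O(R^\theta)$. Apply
\eqref{eq:puiseux} to $u$ and to the $z_i$ in the identity
\[
\sum_{i\le k}\partial_iF(z)\,d(\sigma+se_h)_i
=du-\sum_{i>k}\partial_iF(z)\,dz_i .
\]
We find that $dF_z$ is $O(R^\theta)$ on unit tangent vectors of $D$, and that
$\partial_hF(z)=O(R^\theta/s)$. Hence $\partial_iF(z)=O(R^\theta/s)$ for all
$i$, while $\partial_iF(z)=O(R^\theta)=o(R^{1-w_i})$ for $i>h$. So the maximum in
\eqref{eq:grad} is attained at some $i\le h$, and
\[
R^{2\theta}=R^{1-w_h}\le R^{1-w_i}\lesssim R^\theta/s .
\]
Therefore $\|x\|^\theta\le R^\theta\lesssim1/s$.
\end{proof}

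\begin{proposition}\label{prop:poles}
Let $F$ and $G$ be quasihomogeneous polynomials with weights $w$. Let $k<l$ be
consecutive levels, $A$ a constant matrix, and
$\beta\colon\C^k\dashrightarrow\C^{l-k}$ a rational map. Suppose that for generic
$a\in\C^k$ and each $x\in P_k(F)$ over $a$ there is $y\in P_k(G)$ over $a$ with
\begin{equation}\label{eq:match}
G(y)=F(x),\qquad y_B=Ax_B+\beta(a).
\end{equation}
Then $\beta$ has weighted degree $w_l$. If $\beta$ has a pole along an
irreducible hypersurface $D$, then the equation of $D$ involves a variable of
weight at least $1-2w_l$.
\end{proposition}

\begin{proof}
Let $U\subset\Omega_k\cap\tOm_k$ be a dense Zariski open set on which $\beta$ is
regular and the hypothesis holds. Take a ball in $U$ and a sheet $x(a)$ of
$P_k(F)$ over it. A ball is not a finite union of proper analytic subsets. So
some sheet $y(a)$ of $P_k(G)$ satisfies \eqref{eq:match} on the whole ball. Both
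sheets commute with $\delta_t$ for $t$ near $1$, so $\beta$ has weighted degree
$w_l$.

Differentiating $G(y(a))=F(x(a))$ gives $\nabla G(y)=\nabla F(x)$. By
\eqref{eq:grad} we have $\|x\|\approx\max_i|\partial_iF(x)|^{1/(1-w_i)}$, and
similarly for $G$. Hence $\|y\|\approx\|x\|$, and
\[
|\beta(a)|\lesssim\|x\|^{w_l}\quad\text{for all $a\in U$ and all $x\in P_k(F)$
over $a$,}
\]
with a constant depending only on $F$, $G$ and $A$. Suppose that the equation of
$D$ involves only variables of weight $<1-2w_l$. Then $w_{k+1}=w_l<\theta$ in
Lemma \ref{lem:slow}. So $\beta(\sigma+se_h)=o(1/s)$ for $\sigma$ in a non-empty
open subset of $D$, and $\beta$ has no pole along $D$.
\end{proof}

A polynomial automorphism is called \emph{graded} if it commutes with all the
$\delta_t$.

\begin{corollary}\label{cor:third}
In Proposition \ref{prop:birational}, if $w_l\le\frac13$, then $\phi^l$ is a
graded automorphism of $\C^l$.
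\end{corollary}

\begin{proof}
By induction, $\phi^k$ is a graded automorphism. By Proposition
\ref{prop:birational}(b), we can apply Proposition \ref{prop:poles} to $F$ and
$G\circ(\phi^k\times\mathrm{id})$. Every variable of $\C^k$ has weight
$<w_l\le1-2w_l$. So $\beta$ is a polynomial map of weighted degree $w_l$.
\end{proof}

\section{From bi-Lipschitz equivalence to analytic equivalence}\label{sec:rigid}

We now prove a more precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:main2}
Let $f$ and $g$ be bi-Lipschitz equivalent semi-quasihomogeneous germs with
principal parts $F$ and $G$. Suppose that $F$ satisfies Hypothesis R at every
positive level. Then $F$ and $G$ have the same weights, and $F=G\circ\gamma$ for
a graded automorphism $\gamma$ of $\C^n$.
\end{theorem}

\begin{remark}
Weights larger than $\frac13$ need an additional argument. For instance, every
polynomial $yz^2+2x^Nz+h(x,y)$ is preserved by the birational reflection
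$z\mapsto-z-2x^N/y$. So the poles left open by Proposition \ref{prop:poles} do
occur. We shall remove them by choosing signs.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The weights agree by Theorem \ref{thm:weights}. Let $k$ be the number of weights
$\le\frac13$ and $m$ the number of weights $<\frac12$. Both are levels. The
polynomials $F$ and $G$ have degree at most $2$ in $(x_{k+1},\dots,x_n)$. For a
level $j\ge k$, let $H_j$ be the Hessian matrix of $F$ in $x_{j+1},\dots,x_n$,
with $\det H_n=1$. Its entries depend only on $x_1,\dots,x_k$. By Corollary
\ref{cor:tame}, $\det H_j\ne0$ and $P_j(F)$ has exactly one point over a generic
point of $\C^j$. Hypothesis R therefore forces every $j$ with $k\le j\le m$ to be
a level.

For such $j$ write $C_F=\{F^{(j)}\}$, where $F^{(j)}$ is a rational function on
$\C^j$. For $k<j\le m$, elimination of $x_{j+1},\dots,x_n$ gives
\begin{equation}\label{eq:quadratic}
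F^{(j)}=\alpha_jx_j^2+2p_jx_j+q_j
=F^{(j-1)}+\alpha_j\Big(x_j+\frac{p_j}{\alpha_j}\Big)^2,
\qquad2\alpha_j=\frac{\det H_{j-1}}{\det H_j},
\end{equation}
with $\alpha_j,p_j,q_j\in\C[x_1,\dots,x_{j-1},1/\det H_j]$. The point of
$P_{j-1}(F)$ over a generic point of $\C^{j-1}$ has $x_j=-p_j/\alpha_j$. The
same holds for $G$, with coefficients
$\tilde\alpha_j,\tilde p_j,\tilde q_j$.

By Proposition \ref{prop:birational} we have $F^{(j)}=G^{(j)}\circ\phi^j$.
Comparing the coefficients of $x_j^2$, we get
$\alpha_j=A_j^2\,\tilde\alpha_j\circ\phi^k$ for constants $A_j\ne0$. By Corollary
\ref{cor:third}, $\phi^k$ is a graded automorphism. Compose $G$ with
$\phi^k\times\mathrm{diag}(A_{k+1},\dots,A_m)\times\mathrm{id}$. We may then
assume that
\[
F^{(k)}=G^{(k)}\qquad\text{and}\qquad
\alpha_j=\tilde\alpha_j\quad(k<j\le m).
\]
The maps $\phi^j$ will not be used again.

\smallskip\noindent\textbf{Claim.} Let $k<j\le m$, and suppose that
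$F^{(j-1)}=G^{(j-1)}$. Then there are $\epsilon=\pm1$ and a polynomial
$\beta(x_1,\dots,x_{j-1})$ of weighted degree $w_j$ such that the substitution
$x_j\mapsto\epsilon x_j+\beta$ transforms $G^{(j)}$ into $F^{(j)}$.

Put $\eta=1-2w_j$. Let $\mathbb K$ be the field of rational functions in the
variables of weight $<\eta$. Let $\mathcal R$ be the polynomial ring over
$\mathbb K$ in the remaining variables among $x_1,\dots,x_{j-1}$. All entries of
$H_{j-1}$ other than $\partial_j^2F$ have weighted degree $<\eta$, so they lie in
$\mathbb K$. The entry $\partial_j^2F$ has weighted degree $\eta$, so it has
degree at most $1$ in $\mathcal R$. Hence the coefficients in
\eqref{eq:quadratic} lie in $\mathcal R$, and $\alpha_j$ is either a unit or a
prime element of $\mathcal R$. The coefficients for $G$ lie in $\mathcal R$ for
the same reason.

The equality $F^{(j-1)}=G^{(j-1)}$ reads
\[
(p_j-\tilde p_j)(p_j+\tilde p_j)=\alpha_j(q_j-\tilde q_j).
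\]
So, for a suitable sign $\epsilon$, the function
$\beta=(\epsilon p_j-\tilde p_j)/\alpha_j$ belongs to $\mathcal R$. The points
$x\in P_{j-1}(F)$ and $y\in P_{j-1}(G)$ over a generic $a\in\C^{j-1}$ satisfy
$G(y)=F(x)$ and $y_j=\epsilon x_j+\beta(a)$. By Proposition \ref{prop:poles},
$\beta$ has weighted degree $w_j$, and each irreducible factor of its denominator
involves a variable of weight $\ge\eta$. Since $\beta\in\mathcal R$, there is no
such factor. Thus $\beta$ is a polynomial. Finally,
$\epsilon x_j+\beta+\tilde p_j/\alpha_j=\epsilon(x_j+p_j/\alpha_j)$, so the Claim
follows from \eqref{eq:quadratic}.

\smallskip
The substitution in the Claim is a graded automorphism of $\C^n$. Applying it to
$G$ changes none of the $\tilde\alpha_i$, because they depend only on
$x_1,\dots,x_k$. By induction we reach $F^{(m)}=G^{(m)}$. The variables
$x_{m+1},\dots,x_n$ have weight $\frac12$, so $H_m$ is a constant invertible
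matrix. Completing squares, we transform both $F$ and $G$ into
$F^{(m)}+x_{m+1}^2+\dots+x_n^2$ by graded automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Bi-analytic germs are bi-Lipschitz. The converse follows from Lemma
\ref{lem:simple} and Theorem \ref{thm:main2}.
\end{proof}

\begin{example}
The Brian\c con--Speder family \cite{BS}
\[
F_\lambda=z^5+\lambda y^6z+xy^7+x^{15}
\]
has weights $(\frac1{15},\frac2{15},\frac3{15})$; we discard the finitely many
$\lambda$ for which the singularity is not isolated. It is topologically
trivial, and the inner metric of the zero set separates $\lambda=0$ from
$\lambda\neq0$ \cite{BFN2}. We claim that $F_\lambda$ and $F_\mu$ are
bi-Lipschitz equivalent if and only if $\lambda^{35}=\mu^{35}$.

By Theorem \ref{thm:main2} it suffices to solve $F_\lambda=F_\mu\circ\gamma$ for
\[
\gamma=(ax,\ by+b'x^2,\ cz+c'xy+c''x^3).
\]
The coefficient of $z^4$ gives $c'=c''=0$, and then the coefficient of $x^3y^6$
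gives $b'=0$. The remaining equations are $c^5=ab^7=a^{15}=1$ and
$\lambda=\mu b^6c$. Here $b$ is an arbitrary $105$th root of unity, so $b^6c$
ranges over the $35$th roots of unity.
\end{example}

\begin{remark}\label{rem:nonisolated}
The polynomials $E_\lambda=(xz-y^2)(xz-\lambda y^2)$, $\lambda\ne0,1$, have
weighted degree $1$ for the distinct weights $(\frac18,\frac28,\frac38)$. They
are singular along the $x$- and $z$-axes. They are also homogeneous, so analytic
equivalence amounts to linear equivalence, and the pencil of conics shows that
$\{\lambda,\lambda^{-1}\}$ is an analytic invariant. On the other hand,
\[
E_\lambda=\big(xz-\tfrac{1+\lambda}2y^2\big)^2-\big(\tfrac{1-\lambda}2\big)^2y^4,
\]
so the family is locally analytically trivial at every non-zero point. A
partition of unity gives a smooth solution $v$ of
$\partial_\lambda E_\lambda=dE_\lambda(v)$ along the unit sphere. Its homogeneous
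extension of degree one is a Lipschitz solution on $\C^3$. Hence all the
$E_\lambda$ are bi-Lipschitz equivalent.
\end{remark}

\section{Moduli space}

Fix weights $w$. Let $\mathcal V$ be the vector space of polynomials of weighted
degree $1$, and let $\cU\subset\mathcal V$ be the Zariski open set of those with
an isolated critical point. Let $\cG$ be the algebraic group of graded
automorphisms of $\C^n$. The tangent space to the orbit of $F\in\cU$ is the part
of weighted degree $1$ of the Jacobian ideal $(\nabla F)$. Lemma
\ref{lem:simple} and Theorem \ref{thm:main2} give the following description.

\begin{corollary}
If the weights smaller than $\frac12$ are pairwise distinct, then the set of
bi-Lipschitz classes in $\cU$ is $\cU/\cG$. The number of bi-Lipschitz moduli is
the dimension of the part of weighted degree $1$ of the Milnor algebra
$\C[x]/(\nabla F)$.
\end{corollary}

Theorem \ref{thm:generic} says that, in large divisible degree, the same count
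holds generically for all non-homogeneous weights.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The set $\cU$ contains $\sum_i x_i^{d/p_i}$, and we may assume that
$w_n\le\frac13$. By Theorem \ref{thm:weights} we only have to compare elements of
$\cU$.

\smallskip\noindent\textbf{Claim 1.} A general $F$ satisfies Hypothesis R at
every level $l$ with $0<l<n$.

Let $k$ be the preceding level. The $p_1$-th roots of unity act on the slice
$\{x_1=1\}$ by $x_i\mapsto\xi^{p_i}x_i$, and this action is free where no
coordinate vanishes. The restrictions of the elements of $\mathcal V$ to the
slice are the invariant polynomials of degree $\le d$, where $\deg x_i=p_i$. Fix
$l-k$ points over $a=(1,\dots,1)\in\C^l$, with non-zero coordinates and in
distinct orbits. For large $d$, the $2$-jets of $F|_{x_1=1}$ at these points can
be prescribed arbitrarily. By Euler's formula, the value of $F$ can be used to
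prescribe $\partial_1F$. So we can make these points non-degenerate critical
points of $F_a$ at which the vectors $(\partial_{k+1}F,\dots,\partial_lF)$ are
independent. This situation persists when $(F,a)$ is perturbed. Hypothesis R is a
constructible condition on $F$, so Claim 1 follows.

\smallskip
If $p_{n-1}<p_n$, we conclude by Lemma \ref{lem:simple} and Theorem
\ref{thm:main2}. Otherwise, let $k>0$ be the last level below $n$. Put
$r=n-k\ge2$ and $e=d/p_n$.

\smallskip\noindent\textbf{Claim 2.} Let $F$ be general. If $H\in\mathcal V$
vanishes at all points of $P_k(F)$ over a generic $a\in\C^k$, then $H$ is tangent
to the orbit of $F$.

For $a_1\ne0$, the polynomials $F_a$ with $F\in\mathcal V$ form a linear system
of degree $e$ on $\C^r$. It contains all forms of degree $e$ and all forms of
degree $p_1$. By Sard's theorem and semicontinuity, for general $(F,a)$ the
critical points of $F_a$ outside $0$ are non-degenerate, and the Milnor number of
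$F_a$ at $0$ is at most $p_1^r$. Moreover, the top form $F(0,\cdot)$ of $F_a$ has
an isolated critical point.

By the Euler--Jacobi formula \cite[Ch.~5]{GH}, the residues of a polynomial of
degree $<r(e-2)$ with respect to $\nabla F_a$ add up to zero. For large $d$ this
applies to $uH_a$ whenever $\deg u\le p_1^r$. The residues of $uH_a$ outside $0$
vanish, and hence so does its residue at $0$. These polynomials $u$ span the
local Milnor algebra at $0$. By local duality, $H_a$ is zero in that algebra.
Thus $H_a\in(\nabla F_a)$ for generic $a$.

Now $x_1,\dots,x_k,\nabla_kF$ is a weighted homogeneous system of parameters. So
$\C[x]/(\nabla_kF)$ is a finite free $\C[x_1,\dots,x_k]$-module. The class of $H$
vanishes in its generic fibres, hence $H\in(\nabla_kF)$. This proves Claim 2.

\smallskip
Let $\cU^\circ\subset\cU$ be a dense $\cG$-invariant Zariski open set on which
Claims 1 and 2 hold. Write $F\equiv G$ if $C_F=C_G\circ\phi$ generically on
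$\C^k$, for some graded automorphism $\phi$ of $\C^k$. This is a constructible
equivalence relation on $\cU$ whose classes are $\cG$-invariant. By Corollary
\ref{cor:third}, if $G$ is bi-Lipschitz equivalent to $F\in\cU^\circ$, then
$F\equiv G$.

All orbits in $\cU$ have dimension $\dim\cG$. Indeed, the $\partial_iF$ form a
regular sequence, so a relation $\sum v_i\partial_iF=0$ forces
$v_i\in(\nabla F)$. If $v_i$ has weighted degree $w_i<1-w_n$, then $v_i=0$.

Fix $F\in\cU$, and let $Y$ be an irreducible component of the constructible set
of those $G\in\cU^\circ$ with $C_G=C_F$ generically on $\C^k$. Near a general
point $(G,a)$ of $Y\times\C^k$, the critical points of $G_a$ vary
holomorphically, and the critical values do not depend on $G$. So every
$H\in T_GY$ vanishes at these critical points. By Claim 2, $Y$ is tangent to the
orbits at its general points. Hence $\dim(\cG\cdot Y)=\dim\cG$, and $\cG\cdot Y$
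is a finite union of orbits. We have shown that every class of $\equiv$ meets
$\cU^\circ$ in finitely many orbits.

Consequently, the set of pairs $(F,G)\in\cU^\circ\times(\cU\setminus\cU^\circ)$
with $F\equiv G$ has dimension less than $\dim\cU+\dim\cG$. Its non-empty fibres
over $\cU^\circ$ have dimension at least $\dim\cG$, so it does not dominate
$\cU^\circ$. The class of a general $F$ is therefore contained in $\cU^\circ$,
and it is a finite union of orbits.
\end{proof}

\noindent\textbf{Henry--Parusi\'nski invariants in $n$ variables.} In two
variables, the Henry--Parusi\'nski invariant of a quasihomogeneous polynomial is
read from the critical values of its height function, up to a common factor (see
\cite{CF}, where this observation is attributed to Gaffney). In $n$ variables
there is one such invariant for each level $k$, whether or not Hypothesis R
holds. Let $r$ be the cardinality of $C_F(a)$ for $a\in\Omega_k$, and let
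$\mathcal H_k(F)\subset\mathrm{Sym}^r(\C)$ be the closure of
$\{C_F(a):a\in\Omega_k\}$.

\begin{corollary}
If two semi-quasihomogeneous germs with principal parts $F$ and $G$ are
bi-Lipschitz equivalent, then $\mathcal H_k(F)=\mathcal H_k(G)$ for every
level $k$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:step} and induction on the level, for a dense set of
$a\in\Omega_k$, Hypothesis A holds with some $b\in\tOm_k$ such that
$C_F(a)=C_G(b)$. Hence $\mathcal H_k(F)\subset\mathcal H_k(G)$. The other
inclusion follows by symmetry.
\end{proof}

\end{document}
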